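\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{assum}{Assumption}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OX}{\overline{X}}
\newcommand{\OV}{\overline{V}}
\newcommand{\TE}{\mathcal{E}}
\newcommand{\CS}{\mathcal{S}}

\begin{document}
\title[A short proof of the zero-inertia limit for PSO]{Zero-inertia limit for Particle Swarm Optimization: A short proof by moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cipriani, Huang and Qiu proved in \cite{CHQ} that mean-field particle swarm optimization (PSO) converges to consensus-based optimization (CBO) as the inertia $m$ tends to zero, with mean-square error $O(m)$ at fixed times and $O(\sqrt m)$ in the uniform norm. This note gives a short, self-contained proof of their theorem. We compare the PSO path with an exponential moving average of the CBO path. The difference solves a linear ordinary differential equation and is controlled by one application of Gronwall's inequality. No tightness argument, stochastic convolution or moment bound uniform in $m$ is needed. The same comparison shows that the optimal rate in the uniform norm is $m\log(1/m)$.
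\end{abstract}
\maketitle

\section{Introduction}
Many derivative-free methods of global optimization let a swarm of interacting particles explore the search space while drawing them towards the best location found so far. Their aim is to find
\[
x^*\in\operatorname{argmin}_{x\in\RR^d}\TE(x)
\]
for a possibly non-convex cost function $\TE:\RR^d\to\RR$. Two prominent examples are Particle Swarm Optimization (PSO) \cite{KE}, which is of second order in time, and Consensus-Based Optimization (CBO) \cite{PTTM,CCTT}, which is of first order.

Grassi and Pareschi \cite{GP} modelled PSO by stochastic differential equations (SDEs). In the mean-field regime and without memory, their model reads
\begin{equation}\label{PSO}
\begin{cases}
d\OX^m_t=\OV^m_t\,dt,\\
m\,d\OV^m_t=-\gamma\OV^m_t\,dt+\lambda\big(X^\alpha(\rho^m_t)-\OX^m_t\big)dt+\sigma D\big(X^\alpha(\rho^m_t)-\OX^m_t\big)dB_t .
\end{cases}
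\end{equation}
Here $m\in(0,1]$ is the inertia, $\gamma=1-m$ is the friction, $\lambda,\sigma,\alpha>0$ are fixed, $B$ is a $d$-dimensional Brownian motion, $D(x)=\operatorname{diag}(x_1,\dots,x_d)$, and $\rho^m_t$ is the law of $\OX^m_t$. The role of the best location is played by the weighted average
\[
X^\alpha(\rho):=\frac{\int_{\RR^d}x\,e^{-\alpha\TE(x)}\rho(dx)}{\int_{\RR^d}e^{-\alpha\TE(x)}\rho(dx)} .
\]
Setting $m=0$ in \eqref{PSO} formally gives the mean-field CBO dynamics
\begin{equation}\label{CBO}
d\OX_t=\lambda\big(X^\alpha(\rho_t)-\OX_t\big)dt+\sigma D\big(X^\alpha(\rho_t)-\OX_t\big)dB_t,\qquad \rho_t=\operatorname{Law}(\OX_t).
\end{equation}

This limit was justified, with rates, by Cipriani, Huang and Qiu \cite[Theorem 2.4]{CHQ}. Their result is presented in the survey \cite{GHPQ} and remains the reference in recent work such as \cite{HKT}. The proof turns \eqref{PSO} into a Volterra equation by the stochastic Fubini theorem, proves tightness by Aldous' criterion, and identifies the limit on a Skorokhod representation. Even if the compactness part is left out, two difficulties remain. The Volterra equation contains the stochastic convolution
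\begin{equation}\label{conv}
\int_0^te^{-\gamma(t-s)/m}D\big(X^\alpha(\rho^m_s)-\OX^m_s\big)dB_s,
\end{equation}
which is not a martingale and needs maximal estimates of its own. Moreover, these estimates and the local Lipschitz bound for $X^\alpha$ require fourth moments of $\OX^m$ that are uniform in $m$, and those are obtained separately for small and large $m$.

The problem is an instance of the Smoluchowski--Kramers approximation. For additive noise, Nelson \cite[Chapter 10]{Nel} gave a pathwise proof based on the continuity of Brownian motion. Multiplicative noise is treated in \cite{HMVW,BHVW}, and mean-field models with globally Lipschitz coefficients in \cite{SLD,LJW}; these arguments also begin by estimating the inertial process uniformly in the mass. The closest in technique is that of Birrell, Hottovy, Volpe and Wehr \cite[Section 5]{BHVW}, who bound convolutions like \eqref{conv} by martingale increments over short overlapping intervals. We borrow that covering argument, as well as Nelson's pathwise point of view.

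In the present note we avoid both difficulties by comparing $\OX^m$ with the moving average
\[
Z^m_t=\int_0^\infty e^{-u}\,\OX_{t-mu}\,du
\]
of the \emph{limit} process. Like $\OX^m$, it is differentiable in time, and it satisfies the once-integrated PSO equation with the forces evaluated along $\OX$, up to an error of order $m$. Hence $\OX^m-Z^m$ solves a linear ordinary differential equation, which can be estimated path by path for all $m\in(0,1]$ at once. The convolution \eqref{conv} never appears, and the only a priori bound needed is on $\OX$. The tools are the inequalities of H\"older, Gronwall and Burkholder--Davis--Gundy (BDG), the last for ordinary It\^o integrals.

Section 2 contains the complete proof of the zero-inertia limit (Theorem \ref{thm:main}), including the well-posedness of \eqref{CBO}. Section 3, on which that proof does not depend, determines the optimal rate in path space. The variant with memory effects in \cite[Section 3]{CHQ} is not considered here.

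\section{Zero-inertia limit}
Fix $T>0$ and a filtered probability space that satisfies the usual conditions and carries the Brownian motion $B$. The initial data $(\OX_0,\OV_0)$ are $\mathcal F_0$-measurable with finite fourth moments. We impose the assumption of \cite{CHQ} on the cost, slightly weakened by the summand $1$ in the first item.

\begin{assum}\label{asum}
The function $\TE:\RR^d\to\RR$ has the following properties.
\begin{itemize}
\item[(1)] For some $L>0$ and all $x,y\in\RR^d$, $|\TE(x)-\TE(y)|\le L(1+|x|+|y|)|x-y|$.
\item[(2)] It is bounded, so that $C_{\alpha,\TE}:=e^{\alpha(\sup\TE-\inf\TE)}<\infty$.
\end{itemize}
\end{assum}

Constants denoted by $C$ depend only on $\EE|\OX_0|^4$, $\EE|\OV_0|^4$, $C_{\alpha,\TE}$, $\alpha L$, $\lambda$, $\sigma$, $d$ and $T$, and never on $m$. These are the same dependences as in \cite{CHQ}, where $\alpha$ and $L$ enter through Lemma 2.2 of that paper. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\CS^p$ for the Banach space of continuous adapted processes $X$ with $\EE\max_{t\le T}|X_t|^p<\infty$.

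Solutions of \eqref{PSO} and \eqref{CBO} are taken in $\CS^2$, which is no restriction. Indeed, the It\^o integral in either equation is defined only if the weighted average, a deterministic function of time, is square integrable. With this function frozen the equation is linear, and its solution lies in $\CS^2$ by the usual stopping and Gronwall argument.

For an integrable random vector $\xi$ and for $X\in\CS^2$, put
\[
b(\xi):=X^\alpha(\operatorname{Law}\xi)-\xi,\qquad
I_t(X):=\lambda\int_0^tb(X_s)\,ds+\sigma\int_0^tD(b(X_s))\,dB_s .
\]
After one integration in time, \eqref{PSO} and \eqref{CBO} become
\begin{align}
m\frac{d}{dt}\OX^m_t+\gamma(\OX^m_t-\OX_0)&=m\OV_0+I_t(\OX^m),\label{PSOint}\\
\OX_t-\OX_0&=I_t(\OX).\label{CBOint}
\end{align}
The H\"older and BDG inequalities give, for a continuous adapted process $h$, $p\in\{2,4\}$ and $0\le s\le t\le T$,
\begin{equation}\label{BDG}
\EE\max_{r\in[s,t]}\Big|\lambda\int_s^rh_\tau\,d\tau+\sigma\int_s^rD(h_\tau)\,dB_\tau\Big|^p\le C(t-s)^{\frac p2-1}\int_s^t\EE|h_\tau|^p\,d\tau .
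\end{equation}

We first prove a version of the stability estimate \cite[Lemma 3.2]{CCTT} whose constant involves only one of the two arguments. One-sided estimates of this kind, with other exponents, are due to Gerber, Hoffmann and Vaes \cite{GHV}.

\begin{lem}\label{lem:stab}
Under Assumption \ref{asum}, all random vectors $\xi\in L^2(\Omega)$ and $\eta\in L^4(\Omega)$ satisfy
\[
\|b(\eta)\|_4\le C\|\eta\|_4,\qquad \|b(\xi)-b(\eta)\|_2\le C\big(1+\|\eta\|_4^2\big)\|\xi-\eta\|_2 .
\]
\end{lem}

\begin{proof}
The weight $\omega:=e^{-\alpha(\TE-\inf\TE)}$ takes values in $[C_{\alpha,\TE}^{-1},1]$. Thus $|X^\alpha(\operatorname{Law}\eta)|\le C_{\alpha,\TE}\EE|\eta|$, which gives the first bound. Next, with $\kappa=\max\{1,2\alpha L\}$,
\[
|\omega(x)-\omega(y)|\le\kappa(1+|y|)|x-y| .
\]
This is clear if $|x-y|\ge1$, and otherwise it follows from $|\omega(x)-\omega(y)|\le\alpha|\TE(x)-\TE(y)|$ and $|x|\le1+|y|$. Since $\EE[b(\eta)\omega(\eta)]=0$, we have
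\[
\EE[\omega(\xi)]\big(X^\alpha(\operatorname{Law}\xi)-X^\alpha(\operatorname{Law}\eta)\big)
=\EE\big[(\xi-\eta)\omega(\xi)\big]-\EE\big[b(\eta)(\omega(\xi)-\omega(\eta))\big].
\]
By H\"older's inequality, the right side has norm at most $\big(1+\kappa\|b(\eta)\|_4(1+\|\eta\|_4)\big)\|\xi-\eta\|_2$. As $\EE[\omega(\xi)]\ge C_{\alpha,\TE}^{-1}$, the second bound follows.
\end{proof}

Combining the lemma with \eqref{BDG}, we obtain for $X\in\CS^2$ and $Y\in\CS^4$
\begin{equation}\label{Lip}
\EE\max_{s\le t}|I_s(X)-I_s(Y)|^2\le C\Big(1+\sup_{s\le T}\EE|Y_s|^4\Big)\int_0^t\EE|X_s-Y_s|^2\,ds .
\end{equation}
The well-posedness of mean-field CBO is known \cite{CCTT,GHV}. We include a proof, since by \eqref{Lip} it reduces to Picard iteration.

\begin{thm}[Well-posedness]\label{thm:wp}
Under Assumption \ref{asum}, equation \eqref{CBO} has a unique strong solution $\OX$ starting from $\OX_0$. For $0\le s\le t\le T$ it satisfies
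\begin{equation}\label{moments}
\EE\max_{r\le T}|\OX_r|^4\le C,\qquad \EE\max_{r\in[s,t]}|\OX_r-\OX_s|^4\le C(t-s)^2 .
\end{equation}
\end{thm}

\begin{proof}
Let $Y^0\equiv\OX_0$ and $Y^{n+1}=\OX_0+I(Y^n)$. By \eqref{BDG} and Lemma \ref{lem:stab}, the functions $u_n(t)=\EE\max_{s\le t}|Y^n_s|^4$ satisfy $u_{n+1}(t)\le A+C\int_0^tu_n(s)\,ds$ with $A=8\EE|\OX_0|^4$. By induction, $u_n(t)\le Ae^{Ct}$ for all $n$. So \eqref{Lip} applies to the iterates with a fixed constant and yields $\EE\max_{t\le T}|Y^{n+1}_t-Y^n_t|^2\le C^{n+1}/n!$. Hence $Y^n$ converges in $\CS^2$ to some $\OX$. The limit obeys the first bound in \eqref{moments} by Fatou's lemma, and it solves \eqref{CBOint} by \eqref{Lip}. The second bound then follows from \eqref{BDG} and Lemma \ref{lem:stab}. Uniqueness follows from \eqref{Lip} with $Y=\OX$ and Gronwall's inequality.
\end{proof}

We now come to the main theorem of \cite{CHQ}. Its proof has two steps.
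\begin{itemize}
\item The moving average $Z^m$ is close to $\OX$, by the time regularity \eqref{moments}.
\item The PSO path $\OX^m$ is close to $Z^m$, by \eqref{Lip} and Gronwall's inequality.
\end{itemize}

\begin{thm}[Zero-inertia limit]\label{thm:main}
Suppose that Assumption \ref{asum} holds. For $m\in(0,1]$, let $(\OX^m,\OV^m)$ solve \eqref{PSO} with initial data $(\OX_0,\OV_0)$, and let $\OX$ be the unique solution of \eqref{CBO} with the same $\OX_0$ and $B$. Then
\begin{equation}\label{rates}
\EE\Big[\max_{t\in[0,T]}|\OX^m_t-\OX_t|^2\Big]\le C\sqrt m,\qquad
\max_{t\in[0,T]}\EE\big[|\OX^m_t-\OX_t|^2\big]\le Cm .
\end{equation}
In particular, $\OX^m$ converges weakly to $\OX$ in $\mathcal C([0,T];\RR^d)$ as $m\to0^+$.
\end{thm}

\begin{proof}
Set $\OX_t=\OX_0$ for $t<0$ and define
\[
Z^m_t:=\int_0^\infty e^{-u}\,\OX_{t-mu}\,du=\frac1m\int_{-\infty}^te^{-(t-s)/m}\,\OX_s\,ds .
\]
The paths of $Z^m$ are continuously differentiable, and
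\begin{equation}\label{ODE}
m\frac{d}{dt}Z^m_t+Z^m_t=\OX_t,\qquad Z^m_0=\OX_0,\qquad \max_{t\le T}|Z^m_t|\le\max_{t\le T}|\OX_t| .
\end{equation}

$\bullet$ \textit{Step 1: Comparing $Z^m$ with $\OX$.}
By Jensen's inequality and \eqref{moments},
\begin{equation}\label{step1a}
\EE|Z^m_t-\OX_t|^2\le\int_0^\infty e^{-u}\,\EE|\OX_{t-mu}-\OX_t|^2\,du\le C\int_0^\infty e^{-u}mu\,du=Cm .
\end{equation}
For the uniform norm, let $w_m:=\max\{|\OX_t-\OX_s|:\ s,t\in[0,T],\ |t-s|\le m\}$. Then $|\OX_{t-mu}-\OX_t|\le(1+u)w_m$ for all $u\ge0$, and so
\begin{equation}\label{step1b}
\max_{t\le T}|Z^m_t-\OX_t|\le2w_m .
\end{equation}
Any two times in $[0,T]$ at distance at most $m$ lie in one of the intervals $J_k=[km,(k+2)m]\cap[0,T]$, where $0\le k\le T/m$ is an integer. Therefore \eqref{moments} gives
\begin{equation}\label{step1c}
\EE[w_m^4]\le16\sum_k\EE\max_{r\in J_k}|\OX_r-\OX_{km}|^4\le C\Big(\frac Tm+1\Big)m^2\le Cm .
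\end{equation}

$\bullet$ \textit{Step 2: Comparing $\OX^m$ with $Z^m$.}
Since $\gamma=1-m$, equations \eqref{ODE} and \eqref{CBOint} show that
\[
m\frac{d}{dt}Z^m_t+\gamma(Z^m_t-\OX_0)=I_t(\OX)-m(Z^m_t-\OX_0).
\]
Subtract this from \eqref{PSOint}. The difference $R:=\OX^m-Z^m$ satisfies $R_0=0$ and
\[
m\frac{d}{dt}R_t+\gamma R_t=F_t,\qquad F_t:=m(\OV_0+Z^m_t-\OX_0)+I_t(\OX^m)-I_t(\OX).
\]
We solve this equation for each path. Because $e^{-\gamma r/m}=e^re^{-r/m}$,
\begin{equation}\label{kernel}
|R_t|=\Big|\frac1m\int_0^te^{-\gamma(t-s)/m}F_s\,ds\Big|\le e^T\max_{s\le t}|F_s| .
\end{equation}
Let $\varphi(t):=\EE\max_{s\le t}|R_s|^2$, which is finite since $\OX^m,Z^m\in\CS^2$. We bound the first term of $F$ by \eqref{ODE} and \eqref{moments}, and the rest by \eqref{Lip} with $Y=\OX$. This gives
\[
\varphi(t)\le Cm^2+C\int_0^t\EE|\OX^m_s-\OX_s|^2\,ds\le Cm+C\int_0^t\varphi(s)\,ds,
\]
where the second inequality uses $\OX^m-\OX=R+(Z^m-\OX)$ and \eqref{step1a}. By Gronwall's inequality,
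\begin{equation}\label{step2}
\EE\max_{t\le T}|\OX^m_t-Z^m_t|^2\le Cm .
\end{equation}

The second estimate in \eqref{rates} follows from \eqref{step2} and \eqref{step1a}. The first follows from \eqref{step2} and \eqref{step1b}, since $\EE[w_m^2]\le C\sqrt m$ by \eqref{step1c}. Finally, convergence in mean square for the uniform norm implies weak convergence in $\mathcal C([0,T];\RR^d)$.
\end{proof}

\begin{rmk}
As in \cite{CHQ}, the theorem starts from a given solution of \eqref{PSO}. Its existence and uniqueness need no further idea. Equation \eqref{PSOint} with its initial condition is equivalent to
\[
\OX^m_t=\OX_0+\frac1m\int_0^te^{-\gamma(t-s)/m}\big(m\OV_0+I_s(\OX^m)\big)\,ds .
\]
The inequality in \eqref{kernel} holds for every continuous $F$, so the Picard iteration of Theorem \ref{thm:wp} applies to this equation with constants independent of $m$. This also recovers the bound $\sup_m\EE\max_{t\le T}|\OX^m_t|^4\le C$ of \cite[Corollary 2.3]{CHQ}, which was not used above.
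\end{rmk}

\section{Refinement to the optimal rate in path space}
Estimate \eqref{step2} has order $m$ even in the uniform norm. The loss in the first estimate of \eqref{rates} therefore comes only from the modulus of continuity $w_m$ of the CBO path. Logarithmic moment bounds for the modulus of continuity of It\^o processes are due to Fischer and Nappo \cite{FN}; we prove the case we need directly.

Two classical facts are used, both found in \cite{RY}. First, a continuous local martingale $M$ starting at $0$ satisfies
\begin{equation}\label{expmart}
\PP\Big(\max_{s\le t}|M_s|\ge x,\ \langle M\rangle_t\le y\Big)\le2e^{-x^2/(2y)},\qquad x,y>0 .
\end{equation}
Second, let $w^B_m$ be defined like $w_m$ for a real Brownian motion $B$. L\'evy's theorem states that $(w^B_m)^2/(m\log(1/m))\to2$ almost surely as $m\to0^+$.

\begin{thm}[Optimal rate]\label{thm:sharp}
In the setting of Theorem \ref{thm:main},
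\[
\EE\Big[\max_{t\in[0,T]}|\OX^m_t-\OX_t|^2\Big]\le Cm\log\frac em,\qquad m\in(0,1].
\]
Conversely, for any $\lambda,\sigma,\alpha,T>0$ there are admissible $\TE$ and $(\OX_0,\OV_0)$ in dimension one, and $c>0$, such that the left side is at least $c\,m\log(1/m)$ for all small $m$.
\end{thm}

\begin{proof}
$\bullet$ \textit{Step 1: The upper bound.}
Put $\ell=\log(e/m)$. By \eqref{step1b} and \eqref{step2}, it suffices to show that $\EE[w_m^2]\le Cm\ell$. Let $\beta=\max_{t\le T}|b(\OX_t)|$. Since $|X^\alpha(\rho_t)|\le C_{\alpha,\TE}\EE|\OX_t|$, we have $\EE[\beta^4]\le C$ by \eqref{moments}. Define
\[
G:=\max_{k}\,\max_{1\le j\le d}\,\max_{r\in J_k}\Big|\int_{km}^r b(\OX_s)_j\,dB^j_s\Big|,
\qquad\text{so that}\qquad w_m\le4\lambda m\beta+2\sigma\sqrt d\,G .
\]
At most $C/m$ martingales appear in $G$, and each has quadratic variation at most $2m\beta^2$. For $u\ge1$, apply \eqref{expmart} to each of them with $x^2=4m\ell u$ and $y=2mu^{2/3}$:
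\[
\PP(G^2\ge4m\ell u)\le\PP(\beta^2>u^{2/3})+\frac Cm\,e^{-\ell u^{1/3}}\le Cu^{-4/3}+Ce^{-u^{1/3}} .
\]
The last step uses Markov's inequality and $e^{-\ell a}=(m/e)^a\le me^{-a}$ for $a\ge1$. Integrating in $u$ gives $\EE[G^2]\le Cm\ell$, and hence $\EE[w_m^2]\le Cm\ell$.

$\bullet$ \textit{Step 2: The lower bound.}
Take $d=1$, $\TE\equiv0$, $\OV_0=0$, and $\OX_0=\pm1$ with equal probabilities. Then $X^\alpha(\rho)$ is the mean of $\rho$, and the solution of \eqref{CBO} is the centered process
\[
\OX_t=\OX_0\exp\big(-\sigma B_t-(\lambda+\sigma^2/2)t\big).
\]
Let $q=\min_{t\le T}|\OX_t|$, which is positive almost surely, and let $\delta_m=\max_{t\le T}|Z^m_t-\OX_t|$. By \eqref{ODE}, the derivative of $Z^m$ is bounded by $\delta_m/m$, so $w_m\le3\delta_m$. On the other hand, the mean value theorem for the exponential gives $w_m\ge q\big(\sigma w^B_m-(\lambda+\sigma^2/2)m\big)$. L\'evy's theorem and Fatou's lemma now yield
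\[
\liminf_{m\to0^+}\frac{\EE[\delta_m^2]}{m\log(1/m)}\ge\frac{2\sigma^2}{9}\,\EE[q^2]>0 .
\]
By \eqref{step2}, $\big\|\max_{t\le T}|\OX^m_t-\OX_t|\big\|_2\ge\|\delta_m\|_2-C\sqrt m$, and the claim follows.
\end{proof}

\end{document}
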